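# The $K$-homology class of a complex with finite local cohomology is trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be the differential of a local Hilbert complex over a connected Euclidean neighbourhood retract $X$, and suppose that $D=d+d^*$ defines a class $[D]\in KO_0(X)$. We show that if the local cohomology of $d$ is finite-dimensional, then $[D]$ is the Euler characteristic times the class of a point, or zero when $X$ is not compact. The result covers Lipschitz manifolds, and stratified spaces with any mezzoperversity. It has a version for proper actions of discrete groups, with an explicit formula in the constructible case. A local elliptic boundary condition for the de Rham complex of $T^2\times[0,1]$ shows that the finiteness hypothesis cannot be dropped.

*Key words:* $K$-homology, de Rham operator, Hilbert complex, controlled algebra. *MSC 2020:* Primary 19K33; Secondary 19K35, 19K56, 58A12.

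---

Let $X$ be a second countable locally compact Hausdorff space with a proper action of a countable discrete group $G$, possibly trivial. By a *Hilbert complex* over $X$ (cf. [BL]) we mean the following data:

- a separable real Hilbert space $H$, graded by finitely many integers, with a nondegenerate, degree-preserving covariant representation of $(C_0(X),G)$;
- a closed, densely defined, invariant operator $d$ of degree 1 with $\operatorname{im}d\subset\ker d$.

The operator $D=d+d^*$ is then self-adjoint. The model is the complex of $L^2$ forms on a Riemannian manifold, and we keep three of its properties:

- **(H1)** The algebra $\mathcal A$ of those $f\in C_c(X)$ that preserve $\operatorname{dom}d$ and have bounded commutator with $d$ is dense in $C_0(X)$.
- **(H2)** $f(1+D^2)^{-1}$ is compact for $f\in C_0(X)$.
- **(H3)** $\operatorname{supp}d\omega\subset\operatorname{supp}\omega$ for $\omega\in\operatorname{dom}d$.

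Graded by parity, $D$ defines a class $[D]$ in locally finite $K$-homology $KO_0^G(X)=KK^G(C_0(X),\mathbb R)$. Call a class *atomic* if it comes from a closed discrete invariant subset of $X$. Such a class is a locally finite sum of terms $\operatorname{Ind}_{G_x}^G[V_x]$, where $V_x$ is a virtual representation of the stabilizer of a point $x$.

Rosenberg [Ro] proved that $[D]$ is atomic for the de Rham complex of a complete Riemannian manifold. Lück and Rosenberg [LR] computed the equivariant class for smooth proper cocompact actions. See [EM] and [LWWX] for other approaches and for non-discrete groups, which we do not treat. Most recently, Aligholi [Al] proved triviality in complex $K$-homology for $d_{\min}$ and $d_{\max}$ on a compact Thom–Mather pseudomanifold with an adapted metric.

The proofs in [Ro], [LR] and [Al] deform $D$ by a vector field or a Morse function, so they need a smooth structure and a model for the singularities. We shall see that only a cohomological condition matters. Let $W(U)$ be the complex of elements of $\operatorname{dom}d$ with compact support in an open set $U$. Write $H_c^*(U)$ for its cohomology, and put $W=W(X)$. The condition is:

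- **(H4)** Every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point for which $H_c^*(V)\to H_c^*(U)$ has finite rank.

The $W(U)$ are the compactly supported sections of a complex of soft sheaves. We denote its cohomology sheaves by $\mathcal H^k$. Condition (H4) holds whenever these are constructible with respect to a triangulation.

**Theorem.** *Let $(H,d)$ satisfy (H1)–(H4). Let $N$ be a finite-dimensional, locally finite simplicial complex with a proper simplicial $G$-action.*

*(a) For every proper $G$-map $\varphi:X\to N$, the class $\varphi_*[D]\in KO_0^G(N)$ is atomic.*

*(b) Suppose $G$ is trivial and $X$ is a connected Euclidean neighbourhood retract. If $X$ is compact, then $[D]=\chi\cdot[\mathrm{pt}]$, where $\chi$ is the Euler characteristic of the complex. Otherwise $[D]=0$.*

*(c) Suppose that $X=N$, that stabilizers of simplices fix them pointwise, and that each $\mathcal H^k$ is constant of finite rank on each open simplex. With $b_\sigma$ the barycentre of $\sigma$,*
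$$[D]=\sum_{G\sigma}\sum_k(-1)^{k+\dim\sigma}\operatorname{Ind}_{G_\sigma}^G\big[\mathcal H^k_{b_\sigma}\big].$$

*The same statements hold with complex scalars.*

For smooth manifolds, (b) is the theorem of [Ro], and (c), applied to an equivariant triangulation, is the formula of [LR] without cocompactness. The hypotheses also hold in the following cases.

1. *The $L^2$ de Rham complex of any Lipschitz Riemannian manifold, with any flat coefficients.* Here (H2) is Teleman's Rellich lemma [Te, Hil] and (H4) is the $L^2$ Poincaré lemma. Every topological manifold of dimension $\ne4$ has a Lipschitz structure [Su], and no triangulation is needed in (a) or (b).
2. *The complexes of [Al].* They have discrete spectrum [AC] and constructible cohomology [Ch, Be]. We obtain the result of [Al] in real $K$-homology.
3. *The complexes attached to arbitrary mezzoperversities on a compact oriented pseudomanifold.* Their domains are localizable, they have compact resolvent [ALMP], and their cohomology is constructible [ABLMP].

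The example at the end shows that (H1)–(H3) alone do not suffice, even for $d+d^*$ on a flat manifold with boundary. We leave open whether (b) holds for all connected, locally connected $X$.

The idea is that (H4) gives a parametrix whose remainder has finite rank and small propagation, and that finite-rank data of small propagation carry only zero-dimensional information. The second principle comes from controlled topology [Q, DWW]; for periodic projections it appears in [CMST]. Our difficulty is that (H4) gives no control of norms, whereas the usual local index constructions [Yu] require it. We get around this with an explicit form of squeezing (cf. [Bar]).

We need some notation and three technical results. We use real scalars; the complex case is identical. After barycentric subdivision, the vertices $v$ of $N$ have invariant colours $i(v)\in\{1,\dots,n\}$, distinct on each simplex (cf. [KS]). Realize $N$ as the set of functions $x$ from the vertices to $[0,1]$ whose support is a simplex and whose maximum is 1. All distances are taken in the supremum norm.

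Then $N$ is a union of unit cubes, each fixed pointwise by its finite stabilizer, and closed balls of radius $<1$ are compact. Let $N^j$ be the union of the cubes of dimension $\le j$, and put $c_i(x)=\max\{x_v:i(v)=i\}$. Let $\rho:\mathbb R\to[0,1]$ be 0 below $1/3$, be 1 above $2/3$, and be linear in between. Applied to each coordinate, $\rho$ gives a self-map of $N$ that is linearly homotopic to the identity. The letter $C$ denotes constants depending only on $n$, and $r$ is always small compared with them.

A *module* over $N$ is a separable Hilbert space with a nondegenerate covariant representation of $(C_0(N),G)$. Operators act on compactly supported vectors and are $G$-invariant unless we say otherwise. An operator has *propagation* $\le r$ if it enlarges supports by at most $r$. It is *locally* bounded, compact, or of finite rank if it is so on vectors supported in any given compact set. Continuity of families means local norm continuity.

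A *loop* is a continuous family of invertible operators $w(z)$, $|z|=1$, on a complexified module, such that $w(\bar z)=\overline{w(z)}$, $w(1)=1$, and $w-1$ is locally compact. It has *size* $\le r$ if $w^{\pm1}$ are locally bounded and have propagation $\le r$. It is *algebraic* if $w^{\pm1}-1$ are locally Laurent polynomials in $z$ with finite-rank coefficients.

An *asymptotic loop* is a family $(\pi_t,w_t)_{t\ge1}$ of module structures and loops on one Hilbert space. The loops are either of small size or uniformly bounded together with their inverses. For $f\in C_c(N)$ we require that $\pi_t(f)$, $\pi_t(f)w_t^{\pm1}$ and $w_t^{\pm1}\pi_t(f)$ be bounded and norm continuous in $t$, and that $[\pi_t(f),w_t^{\pm1}]\to0$.

Modulo families tending to zero, these operators generate a $C_0(N)$-algebra in which $w$ is a continuous invertible section. Let $u$ be its unitary part. Let $\mathcal S$ be the real algebra of continuous functions $h$ on the circle with $h(\bar z)=\overline{h(z)}$ and $h(1)=0$. Then $f\otimes h\mapsto\pi(f)h(u)$ is covariant, so it gives an asymptotic morphism
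$$(C_0(N)\rtimes G)\otimes\mathcal S\longrightarrow\mathcal K\otimes\mathcal S .$$

We use three standard facts. First, $E$-theory equals $KK$-theory for separable nuclear algebras, real or complex [CH, BLR]. Second, $\mathcal S$ is $KK$-invertible by Bott periodicity. Third, $KK(C_0(N)\rtimes G,\mathbb R)=KO_0^G(N)$ [Bl, 20.2.7]. So we obtain a homotopy invariant class $\langle\pi_t,w_t\rangle\in KO_0^G(N)$.

The first technical result says that a single loop of small size already has a class, however large its norm.

**Proposition.** *There is an $r_0>0$, depending only on $n$, such that each loop $w$ of size $\le r_0$ has a class $\kappa(w)\in KO_0^G(N)$ with the following properties.*

1. *$\kappa$ is additive under direct sums, and $\kappa(1)=0$.*
2. *$\kappa$ is constant on continuous paths of loops of size $\le r_0$. It is also constant when the module structure is moved by an equivariant homotopy of maps to $N$, provided the homotopy has bounded speed, keeps each point in one cube, and keeps the size $\le r_0$.*
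3. *If $(\pi,w_t)$ is an asymptotic loop with $\pi$ fixed and all sizes $\le r_0$, then $\kappa(w_1)=\langle\pi,w_t\rangle$.*

*Proof.* Let $\xi_m$ be the standard basis of $\ell^2(\mathbb Z)$ and $S$ the shift. For $s=k+\theta$ with $k\in\mathbb Z$ and $0\le\theta<1$, define an isometry $I(s)$ by
$$I(s)\xi_m=\begin{cases}\xi_m,&m<k,\\ \cos\frac{\pi\theta}2\,\xi_{k+1}+\sin\frac{\pi\theta}2\,\xi_k,&m=k,\\ \xi_{m+1},&m>k.\end{cases}$$
It is uniformly norm continuous in $s$. Its cokernel is spanned by a continuous unit vector $\eta(s)$ supported where $|m-s|\le1$.

Let $w$ be a loop of size $\le r$ on $H$. Let $g=(g_1,\dots,g_j)$, with $j\le n$, be locally bounded invariant Borel functions on a closed set carrying $H$. We regard $H\otimes\ell^2(\mathbb Z^j)$ as lying over pairs $(x,m)$, and let $I_i=I(g_i(x))$ act on the $i$-th factor. Put
$$w_{(0)}=w\otimes1,\qquad w_{(i)}=w_{(i-1)}\big(1+I_i(w_{(i-1)}^{-1}-1)I_i^*\big),\qquad w^g=w_{(j)}.\tag{1}$$
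This construction has three properties.

- **(S1)** $(w^g)^{\pm1}$ have propagation $\le Cr$ in $x$ and $\le C$ in $m$. They depend continuously on $w$ and $g$, and have local bounds independent of $g$.
- **(S2)** $w^g-1$ is supported, in both rows and columns, on the set where each $m_i$ is within $C$ of the interval spanned by the values of $g_i$ on the $Cr$-ball about $x$.
- **(S3)** If $g=0$, then $w^g$ is $w$ on $H\otimes\xi_0$ and 1 on the complement.

Only (S2) needs comment. With $a=w_{(i-1)}-1$, the operator $w_{(i)}-1$ is $a-I_iaI_i^*$ times the second factor in (1). Below the stated interval $I_i$ is 1. Above it, $I_i$ is the shift $S_i$, which commutes with $a$. So $a-I_iaI_i^*$ vanishes in both regions. The conditions on $m_1,\dots,m_{i-1}$ persist with a larger $C$.

For $x\in N$ and $y\in\mathbb R^n$, define $\ell(x,y)\in N$ by $\ell(x,y)_v=\rho(y')$, where $y'$ is the point of $[x_v-\frac16,x_v+\frac16]$ nearest to $y_{i(v)}$. This point lies in the smallest cube containing $x$. The map $\ell$ is Lipschitz, and $\ell(x,c(x))=\rho(x)$. Moreover,
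$$\ell(x,y)=\ell(x',y)\quad\text{if }|x-x'|<\tfrac16,\ \ |c(x)-y|\le\tfrac16,\ \ |c(x')-y|\le\tfrac16.\tag{2}$$
Indeed, the $v$-coordinate is $\rho(y_{i(v)})$ if $x_v>0$ and is 0 otherwise. If $x_v>0=x'_v$, then $y_{i(v)}<\frac13$, so both coordinates vanish.

Now take $g=c/\delta$, and let $\pi_\delta(f)$ be multiplication by $f(\ell(x,\delta m))$. If $r\le r_0$ and $\delta\le\delta_0$ are small, (S2) shows that $w^{c/\delta}-1$ is supported where $|c(x)-\delta m|\le\frac1{12}$. In particular it is locally compact. By (S1) it is a sum of at most $C$ terms $a_k$, where $a_k$ shifts $m$ by $k$ and has local bounds independent of $\delta$. By (2),
$$f(\ell(x,\delta m))\,a_k=a_k\,f(\ell(x,\delta(m+k))).$$
Hence $[\pi_\delta(f),w^{c/\delta}]\to0$ as $\delta\to0$, and likewise for the inverse. The convergence is uniform over loops with common local bounds. Define
$$\kappa(w)=\langle\pi_\delta,w^{c/\delta}\rangle,\qquad\delta=\delta_0/t.$$
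Property 1 is clear, and property 2 follows from the uniformity.

For property 3, note that for fixed $\delta$ the operator $I_i$ is a constant plus a finite matrix of continuous functions of $x$. Choose $\delta(t)\to0$ so slowly that $w_t$ locally asymptotically commutes with all the $I_i$, and with the coefficients of the isometry
$$V_t\xi=\xi\otimes\eta(c_1/\delta(t))\otimes\dots\otimes\eta(c_n/\delta(t)).$$
By the uniformity again, linear interpolation of the parameters gives a homotopy from $w_1^{c\,t/\delta_0}$ to $w_t^{c/\delta(t)}$. Induction in (1) shows that, locally and asymptotically,
$$w_t^{c/\delta(t)}-1\sim(w_t-1)\prod_i(1-I_iI_i^*)\sim V_t(w_t-1)V_t^*.$$
Also $\pi_{\delta(t)}(f)V_t-V_t\pi(f\circ\rho)\to0$. A norm continuous family of isometries does not change the class of an asymptotic morphism. Therefore $\kappa(w_1)=\rho_*\langle\pi,w_t\rangle=\langle\pi,w_t\rangle$. ∎

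**Lemma 1.** *If $w$ is algebraic and its size is sufficiently small in terms of $n$, then $\kappa(w)$ is atomic.*

*Proof.* Suppose $w$ has size $\le r$ and its module is carried by $N^j$, where $j\ge1$. We shall replace it by an algebraic loop of size $\le Cr$, carried by $N^{j-1}$, with the same class. This suffices: a loop of size $<1$ carried by $N^0$ commutes with all functions, so its class comes from $N^0$ by property 3.

On each $j$-cube $\sigma$ use centred coordinates $u\in[-\frac12,\frac12]^j$, ordered by colour. Let $L=L_\sigma$ be a large integer, depending only on the orbit of $\sigma$, to be chosen below. Put $g_i=L\operatorname{sgn}u_i$ where $|u|\le\frac13$, with $\operatorname{sgn}0=1$. Put $g=0$ elsewhere on $N^j$. The loop $w'=w^g$ is algebraic. The path $w^{\tau g}$, $0\le\tau\le1$, and (S3) show that $\kappa(w')=\kappa(w)$.

Fix $\sigma$. Let $P_i$ be the characteristic function of $\{x\in\sigma:u_i\ge0\}$, and let $J_i=P_i+(1-P_i)S_i$. Then $I_i=J_i$ where $|u|\le\frac13$ and $|m|<L$. Let $\hat w$ be given by (1) with the unitaries $J_i$ in place of the $I_i$. It is an iterated commutator, it is independent of $L$, and it is $G_\sigma$-invariant. It has the same rows and columns as $w'$ where $|u|\le0.3$ and $|m|\le L-C$.

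Since $J_i$ is scalar away from $u_i=0$, the part of $\hat w-1$ over $|u|\le\frac13$ is supported in $|u|\le Cr$. From now on $\hat w$ denotes this part. As $w$ is algebraic, $\hat w$ is an invertible matrix over
$$\Lambda=\mathbb R[z^{\pm1},S_1^{\pm1},\dots,S_j^{\pm1}],$$
acting on a finite-dimensional $G_\sigma$-subspace $F\subset H$ supported in $|u|\le Cr$, and it is the identity on $F^\perp$. We may add to $H$ finite-dimensional summands at the centres of the cubes, with $w=1$ on them. So we may take $F$ to be free over $R=\mathbb R[G_\sigma]$, of any large rank.

The ring $R$ is semisimple, so the Bass–Heller–Swan theorem [BHS] gives
$$K_1(R\otimes\Lambda)=K_1(R)\oplus K_0(R)^{j+1},$$
with one copy of $K_0(R)$ for each variable. The matrix $\hat w$ becomes 1 when $z=1$. It also becomes 1 when $S_j=1$, since then $J_j=1$. Its class is therefore zero, and after enlarging $F$ it is a product of elementary matrices $1+b_k$.

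Compress each $b_k$ to $|m|\le L$, obtaining $b_k^L$, which still has square zero. Put
$$E_\tau=\prod_k(1+\tau b_k^L),\qquad \tilde E_\tau(z)=E_\tau(z)E_\tau(1)^{-1}.$$
Do this for one cube in each orbit and translate by $G$. The $\tilde E_\tau$ are algebraic loops with $\tilde E_0=1$. However many factors occur, their propagation in $x$ is at most $2Cr$, since they differ from 1 only on $F\otimes\ell^2(\mathbb Z^j)$ and its translates. Thus $w''=w'\tilde E_1^{-1}$ has the same class as $w$.

There is a constant $C_\sigma\ge C$, independent of $L$, with two properties. Over $\sigma$, the operators $(w'')^{\pm1}$ have propagation $\le C_\sigma$ in $m$. Also, $w''$ is the identity in the rows and columns with $|u|\le\frac14$ and $|m|\le L-C_\sigma$. Now choose $L\ge C_\sigma/r$.

Define a new position $y(x,m)\in N^j$ by
$$y=u+(\tfrac14-|u|)\,\mu(m/L)\quad\text{if }x\in\sigma\text{ and }|u|\le\tfrac14,$$
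and by $y=x$ elsewhere. Here $\mu$ truncates each coordinate to $[-1,1]$. Consider a point of the support of $w''-1$ with $|u|\le\frac14$.

- If $|u|\le3Cr$, then $|m|\ge L-C_\sigma$, so $|y|\ge(\frac14-3Cr)(1-r)-3Cr\ge\frac16$.
- Otherwise choose $i$ with $|u_i|=|u|$. By (S2), $|m_i-L\operatorname{sgn}u_i|\le C$, so $|y_i|\ge\frac14(1-r)\ge\frac16$.

Hence $\rho(y)\in N^{j-1}$ on the whole support of $w''-1$. Move the position linearly from $x$ to $y$, and then to $\rho(y)$. Throughout, the size of $w''$ is at most a constant times $r+C_\sigma/L_\sigma\le2r$. Apply property 2, and discard the summand lying outside the support of $w''-1$. ∎

Next we pass from complexes to loops, by a variant of the localized index of [CM]. Regard $H$ as a module over $N$ through $\varphi$. A *parametrix* is an operator $q:W\to W$ of degree $-1$ and small propagation such that, with *remainder*
$$s=1-dq-qd,$$
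the operators $q,dq,qd,ds$ are locally bounded for the norm of $H$, and $s$ is locally compact. This definition, and parts (i) and (ii) below, also apply when $d$ has small nonzero propagation.

The algebra $\mathcal A$ is stable under smooth functions vanishing at 0. We can therefore choose $\psi_i,\theta_i\in\mathcal A$ with arbitrarily small supports, whose translates form a locally finite family, such that $\theta_i\psi_i=\psi_i$ and $\sum'\psi_i=1$. Here $\sum'a_i$ means $\sum_i\sum_{\gamma\in G}\gamma a_i\gamma^{-1}$, and the individual $a_i$ need not be invariant.

**Lemma 2.** *A parametrix $q$ of propagation $\le r$ determines a loop $w(d,q)$ of size $\le Cr$, with the following properties.*

*(i) It depends continuously on $q,dq,qd,ds$, and $\kappa(w(d,q))$ is independent of $q$.*

*(ii) It is algebraic if $s$ is locally of finite rank, and it equals 1 if $s=0$.*

*(iii) Under (H1)–(H3), parametrices of arbitrarily small propagation exist, and $\kappa(w(d,q))=\varphi_*[D]$.*

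*Proof.* Let $p_\pm$ be the projections onto the even and odd parts. Let $\mathcal J$ be the ideal generated by $s^2$ in the algebra generated by $d,q,p_\pm$. Put $Q=q(1+s)$. Since $s$ commutes with $d$, we have $dQ+Qd=1-s^2$. Modulo $\mathcal J$ it follows that $dQd\equiv d$ and that $Q^2$ commutes with $d$. Hence $T=d+QdQ$ satisfies $T^2\equiv1$. Set
$$\Theta=(1+p_+Tp_-)(1-p_-Tp_+)(1+p_+Tp_-),$$
$$e=\Theta p_+\Theta^{-1}=p_-+(p_+-p_-)(1-T^2)\Theta^{-1}.\tag{3}$$
Thus $e$ is an idempotent and $e-p_-\in\mathcal J$.

Let $\mathcal P$ be the algebra generated by $p_\pm,q,dq,qd,ds$. The relations $d^2=0$ and $dqd=d-ds$ reduce any word in $d,q,p_\pm$ to an element of $\mathcal P+\mathbb Rp_+d+\mathbb Rp_-d$. Since $ds^2=(ds)s$, $s^2d=s(ds)$ and $ds^2d=0$, we get $\mathcal J\subset\mathcal Ps\mathcal P$. So $e-p_-$ is a universal polynomial in locally bounded operators, with a factor $s$ in every term. Define
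$$w(d,q)=(ze+1-e)(z^{-1}p_-+p_+).$$
Then $w(d,q)-1=(z-1)(e-p_-)(z^{-1}p_-+p_+)$, which gives (ii). The parametrices of propagation $\le r$ form a convex set, which gives (i).

For (iii), put $d_t=d/t$, $A_t=(1+D^2/t^2)^{-1}$ and $\Gamma_t=d_t^*A_t$. Then $d_t\Gamma_t+\Gamma_td_t=1-A_t$ on $\operatorname{dom}d$. The operators
$$\Gamma_t,\quad d_t\Gamma_t,\quad\Gamma_td_t,\quad d_tA_t\tag{4}$$
and $A_t$ are uniformly bounded, and their commutators with any $f\in\mathcal A$ are $O(1/t)$. To see this, take homogeneous components in the resolvent formula for $[f,(D/t\pm i)^{-1}]$, and use $\|d_t(D/t\pm i)^{-1}\|\le1$.

Let $q_t=\sum'\theta_i\Gamma_t\psi_i$. Its remainder with respect to $d_t$ is
$$s_t=\sum{}'\big(\theta_iA_t\psi_i-[d_t,\theta_i]\Gamma_t\psi_i+\theta_i\Gamma_t[d_t,\psi_i]\big).$$
This is locally compact by (H2). Using $d[d,\theta_i]=-[d,\theta_i]d$, we see that $q_t,d_tq_t,q_td_t,d_ts_t$ are locally bounded, and differ locally by $O(1/t)$ from the operators (4). So $q_t$ is a parametrix, and $w(d_t,q_t)$ is an asymptotic loop with the same class as $w(d_t,\Gamma_t)$.

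For the pair $(d_t,\Gamma_t)$ one computes $T=d_t+d_t^*\beta$. Here $\beta$ is the function $\nu(\lambda)^2/\lambda^2$ of $D/t$, and
$$\nu(\lambda)=\operatorname{sgn}(\lambda)\big(1-(1+\lambda^2)^{-2}\big).$$
Deform $T$ through $d_t\beta^\tau+d_t^*\beta^{1-\tau}$ for $0\le\tau\le\frac12$. The square remains $\nu(D/t)^2$, and $1-\nu^2=O(\lambda^{-4})$. By (3), the entries of $e-p_-$ are therefore homogeneous components of $C_0$-functions of $D/t$, and these functions vary continuously with $\tau$. So we have a homotopy of asymptotic loops.

At $\tau=\frac12$ we have $T=\nu(D/t)$, and $e$ is its usual index idempotent. The resulting asymptotic morphism is the standard image of $\varphi_*[D]$ in $E$-theory. Property 3 of the Proposition now gives (iii). ∎

*Proof of Theorem.* By Lemmas 1 and 2, part (a) is a consequence of the following statement, which is the only place where (H4) is used.

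**Lemma 3.** *Under (H1)–(H4), there are parametrices of arbitrarily small propagation whose remainders are locally of finite rank.*

*Proof of Lemma 3.* We first claim that if $K$ is a compact subset of an open set $U$, the cycles supported in $K$ span a finite-dimensional subspace of $H_c^k(U)$. We use Wilder's argument [Br, II.17], by downward induction on $k$.

Call an open set $V\subset U$ good if $H_c^k(V)\to H_c^k(U)$ has finite rank. Good sets cover $U$. It is thus enough to show that if $V_1$ and $V_2$ are good, so is any open $V$ with compact closure in $V_1\cup V_2$.

Choose $\psi\in\mathcal A$ such that, for $\omega\in W(V)$, the elements $\psi\omega$ and $(1-\psi)\omega$ are supported in fixed compact sets $K_1\subset V_1$ and $K_2\subset V_2$. If $\omega$ is a cycle, then $d(\psi\omega)$ is supported in $K_1\cap K_2$. By induction, for $\omega$ in a subspace of finite codimension, $d(\psi\omega)=d\zeta$ with $\zeta\in W(V_1\cap V_2)$. Then
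$$\omega=(\psi\omega-\zeta)+((1-\psi)\omega+\zeta)$$
is a sum of cycles in $W(V_1)$ and $W(V_2)$. This proves the claim.

Let $W_K$ be the Hilbert space of elements of $W$ supported in $K$, with the graph norm. We construct an operator $B$ of degree $-1$ and small propagation, bounded on each $W_K$, such that $R=1-dB-Bd$ has finite rank on each $W_K$. Start with $B=0$, and suppose $R$ already has this property in degrees $>k$.

The operator $a_i=R\psi_i$ maps $W^k_{\operatorname{supp}\theta_i}$ into some $W_{K_i}$, where $K_i$ is compact and $\varphi(K_i)$ is small. The operator $da_i=Rd\psi_i$ has finite rank. Let $K_i'$ be a slightly larger compact neighbourhood of $K_i$. By the claim, the $\omega$ with $a_i\omega\in dW_{K_i'}$ form a subspace of finite codimension.

This subspace is the projection of the Hilbert space $\{(\omega,\zeta):a_i\omega=d\zeta\}$. An operator range of finite codimension is closed, so the projection has a bounded right inverse on it. Extending by zero on the orthogonal complement, we get a bounded operator $b_i$ into $W^{k-1}_{K_i'}$ such that $a_i-db_i$ has finite rank.

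Add $\sum'b_i\theta_i$ to $B$ in degree $k$. This leaves $R$ unchanged in higher degrees. In degree $k$ it replaces $R$ by $\sum'(a_i-db_i)\theta_i$, which is locally of finite rank. There are finitely many steps, so the propagation can be kept as small as we wish.

Finally, take any parametrix $q_1$ of small propagation, with remainder $s_1$, and put $q=q_1+Bs_1$. Both $s_1$ and $ds_1=s_1d$ are locally bounded from the norm of $H$ to the graph norm. Hence $q$ is a parametrix, and its remainder is $Rs_1$. ∎

*Proof of Theorem (continued).* For (b), embed $X$ as a closed subset of some $\mathbb R^k$. Choose a neighbourhood that retracts onto $X$, moving points by at most 1. Triangulate $\mathbb R^k$ so finely that the closed simplices meeting $X$ lie in this neighbourhood, and let $N$ be their union. Then $N$ is connected and retracts properly onto $X$.

By (a), the image of $[D]$ in $KO_0(N)$ comes from the locally finite homology group $H_0^{\mathrm{lf}}$ of the 1-skeleton of $N$. This group is $\mathbb Z$ if $N$ is compact and 0 otherwise. Apply the retraction. In the compact case, the coefficient is identified by mapping $X$ to a point.

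For (c), observe first that the right-hand side is unchanged by barycentric subdivision. The open simplices $\tau$ inside an open simplex $\sigma^\circ$ have the same stabilizer and the same stalks, and $\sum_\tau(-1)^{\dim\tau}=(-1)^{\dim\sigma}$. So we may assume that the mesh $\varepsilon$ of the triangulation is as small as we like, keeping the metric fixed.

Let $U_\sigma$ be the open star of $\sigma$, and put $U'_\sigma=U_\sigma\setminus\sigma^\circ$. By softness, $W(U_\sigma)/W(U'_\sigma)$ computes the compactly supported hypercohomology of $\sigma^\circ$. Its cohomology in degree $k$ is therefore the $G_\sigma$-module
$$\mathcal C_\sigma^k=\mathcal H^{k-\dim\sigma}_{b_\sigma}.$$
Place $\mathcal C_\sigma$ at $b_\sigma$. For an open union $U$ of open simplices, put $\mathcal C(U)=\bigoplus_{\sigma^\circ\subset U}\mathcal C_\sigma$, and write $\mathcal C=\mathcal C(N)$.

We construct a differential on $\mathcal C$ and an equivariant chain map $\iota:\mathcal C\to W$ that restricts to a quasi-isomorphism $\mathcal C(U)\to W(U)$ for every such $U$. Proceed by decreasing dimension of $\sigma$. Inductively, the cone of $\mathcal C(U'_\sigma)\to W(U_\sigma)$ has cohomology $\mathcal C_\sigma$. Choose $G_\sigma$-equivariantly and linearly, for each $\alpha\in\mathcal C_\sigma$, a representing cycle $(\omega,\alpha')$, so that $d\alpha'=0$ and $d\omega=-\iota\alpha'$. Set $\iota\alpha=\omega$ and $d\alpha=-\alpha'$, and translate by $G$. Filtering $U$ by the dimension of its simplices shows that $\iota$ has the required property.

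On $W\oplus\mathcal C[1]$ consider the differentials
$$d_\tau(\omega,\alpha)=(d\omega+\tau\iota\alpha,\,-d\alpha),\qquad0\le\tau\le1.$$
They have propagation at most $2\varepsilon$. As $\mathcal C$ is locally finite-dimensional, $q_1\oplus0$ is a parametrix for all of them. By continuity, the class $\kappa(w(d_\tau,q_1\oplus0))$ is independent of $\tau$.

At $\tau=0$ the loop is a direct sum, and we may also scale the differential of $\mathcal C$ to zero. By Lemma 2(iii) and property 3, the class is then $[D]-\sum_k(-1)^k[\mathcal C^k]$.

At $\tau=1$, every cycle supported in a compact set bounds an element supported within $2\varepsilon$ of that set, because the cone is acyclic over any union of open stars. So the construction of $B$ in Lemma 3 applies, with "zero" in place of "finite rank". It gives a parametrix with remainder zero, and the class vanishes by Lemma 2. Hence $[D]=\sum_k(-1)^k[\mathcal C^k]$, which is the stated formula. ∎

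**Example.** We show that (H4) cannot be omitted, using a holomorphic boundary condition of the kind familiar from Chern–Simons theory. Take complex scalars. Let $\Sigma$ be a flat elliptic curve, and let $X=\Sigma\times[0,1]$. Write forms on $X$ as $\alpha+dx\wedge\beta$, and put $F=\Lambda^{1,0}\Sigma\oplus\Lambda^{1,1}\Sigma$.

Let $d$ be the closure of the exterior derivative on the smooth forms with $\alpha\in F$ at $x=1$. The sections of $F$ form a subcomplex of $\Omega^*(\Sigma)$, so this is a Hilbert complex. It satisfies (H1) and (H3).

For $0\le\tau\le1$, put $D_\tau=\bar\partial+\bar\partial^*+\tau(\partial+\partial^*)$ on $\Sigma$. Consider the operator
$$(\alpha,\beta)\mapsto(D_\tau\alpha-\partial_x\beta,\ \partial_x\alpha-D_\tau\beta),$$
with boundary conditions $\beta=0$ at $x=0$, and $\alpha\in F$, $\beta\in F^\perp$ at $x=1$.

At a nonzero covector, the symbol $\varsigma$ of $D_\tau$ has scalar square $\mu^2>0$. The decaying solutions of the model equation on a half-line therefore satisfy $\beta=\pm\varsigma\alpha/\mu$. The compression of $\varsigma$ to $F$ is the symbol of $\bar\partial+\bar\partial^*$, which is invertible. So no nonzero decaying solution satisfies either boundary condition. The problem is thus elliptic and self-adjoint for every $\tau$. For $\tau=1$ it is contained in $d+d^*$, hence equal to it, and (H2) follows.

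Twist by a line bundle $L$ pulled back from $\Sigma$, and compute the index at $\tau=0$. The problem splits along $F\oplus F^\perp$. Each part is the product of an operator on $\Sigma$ with the de Rham operator of the interval. On $F$ the interval has absolute conditions, of index 1, and on $F^\perp$ it has mixed conditions, of index 0. By Riemann–Roch,
$$\langle[D],[L]\rangle=-\deg L.$$
An atomic class would give a number independent of $L$. So $[D]$ is not atomic.
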